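\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Lagrangian method with polylogarithmic cost for structure functions in passive scalar advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lagrangian Monte Carlo method is constructed for the structure functions $S_p(r;L)$ of the Kraichnan passive scalar at zero diffusivity. It advects clouds of signed tracers, annihilates opposite charges by solving a convex problem, and clones the clouds which survive best. For every dimension $d\ge2$, velocity exponent $0<\xi<2$ and real order $p\ge2$, it is proved to reach relative accuracy $\epsilon$ in a number of operations polynomial in $\log(L/r)$ and $1/\epsilon$. The degree of the polynomial depends neither on $p$ nor on $d$, and all discretization errors are included. The estimator of Frisch, Mazzino, Noullez and Vergassola is shown to require a number of realizations growing as a power of $L/r$. The results are theoretical; no simulations are reported.
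\end{abstract}
\maketitle

\section{Introduction}

Away from perturbative limits \cite{GK95,CFKL95}, the values of the anomalous exponents in Kraichnan's passive scalar model \cite{K68,K94} come from numerical work. Lagrangian Monte Carlo schemes were introduced in Refs.~\cite{FMV98,GPZ98}. Frisch, Mazzino, Noullez and Vergassola \cite{FMNV} developed the first of these and measured the fourth-order anomaly in two and three dimensions. The sixth order was studied in Ref.~\cite{MM00}. A recent pseudo-spectral study \cite{LCT26} describes the measurements of Ref.~\cite{FMNV} as still the main benchmark. Convergence theorems for discretizations with rough Kraichnan noise have begun to appear \cite{CKP26}, but we know of no published bound on the cost of computing a higher-order structure function to a given accuracy.

The main obstacle was identified in Ref.~\cite{FMNV}. There a structure function is an alternating sum of moments, and when the separation $r$ is small compared with the integral scale $L$ the terms are far larger than their sum. As we shall see, the number of realizations must then grow as a power of $L/r$. The method is also confined to integer orders, and its errors from the diffusivity, the time step and the stopping threshold are checked only empirically. Here we give a method whose cost grows as a power of $\log(L/r)$, which applies to all real orders $p\ge2$, and whose errors are all bounded.

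Several ingredients are borrowed. Annihilation of signed particles is a standard remedy for sign problems \cite{BTA09,SX20}. We implement it with an $\ell^1$ penalty \cite{T96} and analyze it by Maurey's sampling argument \cite{P81}. Cloning and its martingale analysis are classical \cite{DM04}, and have been used for moments of random products \cite{V10}. Following the dynamics one octave at a time is close in spirit to the shape dynamics of Ref.~\cite{GPZ98}. Negative Sobolev norms and the smoothing of point masses in the Kraichnan model are studied in Refs.~\cite{GGM24,DGP25}.

Section~\ref{sec:lag} gives the representation by clouds and states the main result. Section~\ref{sec:kappa} controls the limit of vanishing diffusivity and time step. Section~\ref{sec:scal} contains the scaling estimates needed to turn absolute errors into relative ones. The algorithm is described in Section~\ref{sec:num}. Its error and cost are bounded, and compared with those of Ref.~\cite{FMNV}, in Section~\ref{sec:res}. Section~\ref{sec:concl} discusses its limitations.

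\section{The Lagrangian method for clouds}
\label{sec:lag}

The scalar obeys
\begin{equation}
\partial_t\theta+v\cdot\nabla\theta=\kappa\nabla^2\theta+f
\end{equation}
in $d\ge2$ dimensions, with $v$ and $f$ independent, centered, Gaussian and white in time. Only relative motion matters, so we use the time integral $B(x,t)$ of $v(x,\cdot)-v(0,\cdot)$. With the normalization of Ref.~\cite{FMNV},
\begin{align}
\av{B(x,t)\otimes B(y,t')}&=\min(t,t')\,\{D(x)+D(y)-D(x-y)\},\label{cov}\\
D(x)&=|x|^\xi\left\{(d-1+\xi)\,{\rm Id}-\xi\,x\otimes x/|x|^2\right\},\qquad 0<\xi<2.
\end{align}
We put $\gamma=2-\xi$. The forcing has spatial covariance $F(x/L)$. Its Fourier transform is assumed to be isotropic and continuous, with
\begin{equation}
0<\hat F(k)\le C(1+|k|)^{-d-\gamma}.\label{F}
\end{equation}
A Gaussian $F$ is an example. We wish to compute
\begin{equation}
S_p(r;L)=\av{|\theta(x)-\theta(0)|^p},\qquad |x|=r,
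\end{equation}
where first $\kappa\to0$ and then the duration of the forcing tends to infinity. Since $S_p(r;L)=L^{p\gamma/2}S_p(r/L;1)$, we take $L=1$ in the derivations.

Throughout, $p\ge2$ is fixed and $\av{X}_j=\av{|X|^j}^{1/j}$. The letters $c$ and $C$ denote positive constants which depend only on $d,\xi,p,F$ and on any indicated subscript. The symbol $\asymp$ means equality up to such constants.

For a signed measure $\mu$ let
\begin{equation}
\|\mu\|_\lambda=\int(1+|x|)^\lambda|\mu|(dx),\qquad \|\mu\|=\|\mu\|_{d+3},\qquad w(x)=(1+|x|)^{d+3}.
\end{equation}
A {\em cloud} is a signed measure of total mass zero with $\|\mu\|<\infty$. Its image under $x\mapsto\lambda x$ is written $\mu^{(\lambda)}$. The {\em energy norm} $[\mu]$ is defined by
\begin{equation}
[\mu]^2=-\frac12\iint|x-y|^\gamma\mu(dx)\mu(dy)={\rm const}\int\frac{|\hat\mu(k)|^2}{|k|^{d+\gamma}}\,dk .\label{energy}
\end{equation}
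The second form also applies to complex clouds. This is a Hilbert norm with $[\delta_x-\delta_y]=|x-y|^{\gamma/2}$. Writing $\mu=\int(\delta_x-\delta_0)\mu(dx)$ gives $[\mu]\le\|\mu\|_{\gamma/2}$. We also set
\begin{equation}
Q(\mu)=\iint F(x-y)\mu(dx)\mu(dy),\qquad Q_\ell(\mu)=\ell^{-\gamma}Q(\mu^{(\ell)}).
\end{equation}
By (\ref{F}), for all $\ell>0$,
\begin{equation}
0\le Q_\ell(\mu)\le C[\mu]^2,\qquad Q(\mu)\le C\min\{\|\mu\|_0^2,\|\mu\|_{L^2}^2\}.\label{Q}
\end{equation}

Let $P_t(x,dy)$ be the distribution, for a given velocity, of a diffusing tracer released at $x$, and let $\mu P_t=\int\mu(dx)P_t(x,\cdot)$. In the Lagrangian representation \cite{FMNV,FGV01}, with time reversed, $\int\theta\,d\mu$ is the time integral of $\int f\,d(\mu P_t)$. For a given velocity it is therefore Gaussian, with variance
\begin{equation}
V(\mu)=\int_0^\infty Q(\mu P_t)\,dt .
\end{equation}
Let $\mu_0$ be a dipole $\delta_x-\delta_0$ with $|x|=1$, and let $\Gamma_p$ be the $p$th absolute moment of a standard Gaussian variable. Then
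\begin{equation}
S_p(r;1)=\Gamma_p\av{V(\mu_0^{(r)})^{p/2}}.\label{rep}
\end{equation}

We count as one operation an arithmetic operation or comparison on real numbers, a real power, an evaluation of $F$, or the drawing of a uniform or Gaussian random number. The main result is the following.

\vspace{1mm}
{\em Let $d\ge2$, $0<\xi<2$ and $p\ge2$. For all $r\le L/2$ and $0<\epsilon<1$, the algorithm of Section~\ref{sec:num} returns a number $\hat S\ge0$ such that
\begin{equation}
\av{\left(\frac{\hat S}{S_p(r;L)}-1\right)^2}\le\epsilon^2,\label{main1}
\end{equation}
and its number of operations is at most}
\begin{equation}
C\left(\frac{\log_2(L/r)}{\epsilon^2}\right)^{A},\qquad A=20+\frac{80}{\xi(2-\xi)}.\label{main2}
\end{equation}

The proof occupies the next four sections. Although (\ref{rep}) is the mean of a positive quantity, two difficulties remain. Signed tracers keep their charges while the signal they carry decays, and the mean may be dominated by rare velocity fields. Annihilation deals with the first difficulty and cloning with the second.

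\section{The limit of vanishing diffusivity and time step}
\label{sec:kappa}

All discretizations are governed by one small number $h$, the {\em resolution}. Put
\begin{equation}
\eta=h^{8/(\xi\gamma)}\le h^8,\qquad \kappa=\eta^\xi,
\end{equation}
and take any time grid with steps at most $\eta^5$. If $\underline t$ is the last grid time before $t$, a tracer moves according to the Euler--It\^o rule
\begin{equation}
X(t)=X(\underline t)+B(X(\underline t),t)-B(X(\underline t),\underline t)+\sqrt{2\kappa}\,\{W(t)-W(\underline t)\},\label{euler}
\end{equation}
with its own Brownian motion $W$. Let $P^h_t(x,\cdot)$ be the law of $X(t)$ given $B$, when $X(0)=x$. The Burkholder inequality and $\xi<2$ give, for all $j\ge 2$ and $t\le1$,
\begin{equation}
\av{\sup\nolimits_{s\le t}|X(s)-x|}_j\le C_j\,t^{1/2}(1+|x|)^{\xi/2}.\label{mom}
\end{equation}

Everything in this section follows from an estimate on pairs. Define
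\begin{equation}
a=(d-1)\gamma^2,\qquad \beta=d/\gamma>1,\qquad u_s(z)=s^{-\beta}\exp(-|z|^\gamma/s).
\end{equation}

\vspace{1mm}
{\em Let two tracers, of resolutions $h$ and $h'\le h$, start within $h^{-1/4}$ of the origin and be driven by the same $B$. For $t\le1$ and $h^2\le s\le1$, their separation $Z$ satisfies}
\begin{align}
\av{|Z(t)|^\gamma}&=|Z(0)|^\gamma+a\beta t+O(h^3),\label{pair1}\\
\av{u_s(Z(t))}&=\{1+O(h)\}\,u_{s+at}(Z(0))+O(h).\label{pair2}
\end{align}

Without error terms these are the known laws of pair dispersion \cite{BGK98,FGV01}. To prove them, write the sum of the two diffusivities as $(d-1)\bar\eta^\xi$, so that $\bar\eta\asymp\eta$. Put $\alpha=\xi\gamma/2$, so that $\eta^\alpha=h^4$ and $\alpha<\min(\xi,\gamma)\le1$. The martingale $Z$ has covariance rate $2{\cal D}(Z+\Xi)$, where
\[
{\cal D}(z)=D(z)+(d-1)\bar\eta^\xi\,{\rm Id}
\]
and $\Xi$ accounts for the displacements of the two tracers since their last grid times.

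Stop when either tracer reaches distance $h^{-1/2}$ from the origin, or has moved by $\eta^2/2$ within one step. Until then the variance rate of each tracer is at most $C/h$. By (\ref{mom}) and the Gaussian moments of the steps, the probability of stopping before time one is at most $C_j\{h^{j/4}+\eta^{-5}(\eta/h)^j\}$ for every $j$. It is thus smaller than any power of $h$.

The function
\[
\phi(z)=\gamma\int_0^{|z|}\frac{y\,dy}{y^\xi+\bar\eta^\xi}
\]
is twice continuously differentiable, with $|\nabla\nabla\phi|\le C/(|z|^\xi+\bar\eta^\xi)$. Direct calculation gives
\begin{equation}
{\cal D}:\nabla\nabla\phi=a\beta,\qquad \nabla\phi\cdot{\cal D}\nabla\phi=a\,\frac{|z|^2}{|z|^\xi+\bar\eta^\xi}.
\end{equation}
Since $\bar\eta^\xi/(y^\xi+\bar\eta^\xi)\le(\bar\eta/y)^\alpha$, both $\phi$ and the last fraction differ from $|z|^\gamma$ by at most $C\eta^\alpha|z|^{\gamma-\alpha}$. Before stopping this is $O(h^3)$. Before stopping we also have $|\Xi|\le\eta^2$, so the homogeneity of $D$ gives
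\[
|D(z+\Xi)-D(z)|\le C|\Xi|^\alpha(|z|+|\Xi|)^{\xi-\alpha}\le Ch^4(|z|^\xi+\bar\eta^\xi).
\]
By It\^o's formula, $U=\phi(Z)$ therefore has drift $a\beta+O(h^3)$ and quadratic variation rate $2aU+O(h^3)$ until stopping. This proves (\ref{pair1}), the stopped paths being negligible by (\ref{mom}) and the Schwarz inequality.

For (\ref{pair2}), apply It\^o's formula at times $t'\le t$ to $s'^{-\beta}\exp(-U/s')$, where $s'=s+a(t-t')$. The leading terms of the drift cancel. What remains is the process itself times $O(h^3/s'^2)$, and this factor integrates to $O(h^3/s)=O(h)$. Replacing $\phi$ by $|z|^\gamma$ costs another factor $1+O(h)$. The process is bounded by $h^{-2\beta}$, so the stopped paths contribute $O(h)$. This proves (\ref{pair2}). Note that the errors are multiplicative, so that the power $s^{-\beta}$ does not amplify them. This is one reason why $A$ is independent of $d$.

We now pass to the limit. By (\ref{energy}), $\av{[\delta_xP^h_t-\delta_xP^{h'}_t]^2}$ is a combination of three averages (\ref{pair1}) with coefficients $1,-\frac12,-\frac12$. It is therefore $O(h^3)$ for $|x|\le h^{-1/4}$. Along $h=2^{-n}$ the kernels converge almost surely in energy norm. By (\ref{mom}) and Fatou's lemma the limit is a probability kernel, whose moments at time $t$ obey the bound (\ref{mom}). From now on $P_t$ denotes this limit. For $|x|>h^{-1/4}$ we use the crude bound $C(1+|x|)\le Chw(x)$ on the root-mean-square error. We obtain, for all clouds and $t\le1$,
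\begin{align}
\av{[\mu P^h_t-\mu P_t]}_2&\le Ch\|\mu\|,\label{rate}\\
\av{[\mu P_t]^2}&=[\mu]^2.\label{cons}
\end{align}
In (\ref{cons}) the term $a\beta t$ has dropped out because $\mu$ has zero mass.

The limit has three properties, the first of which also extends it to all times.

(a) $\mu P_{s+t}=(\mu P_s)P'_t$, where $P'$ is a copy of $P$ independent of the velocity up to time $s$.

(b) The processes $\mu^{(\lambda)}P_{\lambda^\gamma t}$ and $(\mu P_t)^{(\lambda)}$ have the same law.

(c) Rotating or translating $\mu$ changes the law of $\mu P_t$ only by a (random) rigid motion.

\noindent For discrete tracers, (a) holds when $s$ is a grid time. Property (b) holds, with rescaled diffusivity and grid, because $B(\lambda x,\lambda^\gamma t)$ has the law of $\lambda B(x,t)$. Property (c) follows from (\ref{cov}), one step at a time. All three pass to the limit by (\ref{rate}) and (\ref{cons}). In particular $[\mu P_t]^2$ is a martingale.

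Thus $P_t$ is the self-similar version of the stochastic flows of Refs.~\cite{BGK98,LJR02}. It is the right limit for (\ref{rep}). Indeed, if the time step tends to zero at fixed $\kappa$, any finite set of tracers converges in law to the diffusion used in Ref.~\cite{FMNV}, since the coefficients are continuous, strictly elliptic and of at most linear growth \cite{SV79}. The bound (\ref{rate}) is uniform in this limit. Over a finite time the integral defining $V$ is bounded, and it converges by (\ref{Q}).

Finally we need the smoothing effect of the flow. We have $\hat u_s(k)=\hat u_1(s^{1/\gamma}k)$. The function $\hat u_1$ is a multiple of an isotropic stable density, so $\hat u_1(k)\asymp(1+|k|)^{-d-\gamma}$ \cite{BG60}. Integrate (\ref{pair2}) at $t=1$ against $\mu\otimes\mu$, let $h\to0$ and then $s\to0$, and use (b). This gives
\begin{equation}
\av{\|\mu P_t\|_{L^2}^2}\le Ct^{-\beta}\min\{\|\mu\|_0^2,\,[\mu]^2/t\}.\label{L2}
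\end{equation}

There is a discrete counterpart. Let $\tilde P$ be $P_1^h$, followed by an independent Gaussian kick of standard deviation $h^{2/\gamma}$ in each coordinate, and then by halving all lengths. Use (\ref{pair2}) with $s=h^2$, together with $\exp(-|k|^2)\le C\hat u_1(k)$ and $u_{a+s}=u_a+O(s)$. For clouds supported within $h^{-1/4}$ of the origin we get
\begin{equation}
\av{\|\mu\tilde P\|_{L^2}^2}\le C[\mu]^2+Ch\|\mu\|^2.\label{L2h}
\end{equation}

\section{Scaling estimates for the Kraichnan model}
\label{sec:scal}

One octave of the exact dynamics is the random linear map $\Phi\mu=(\mu P_1)^{(1/2)}$. Its powers $\Phi^m$ are taken with independent velocities. We first show that it contracts whatever charge is not backed by energy.

\vspace{1mm}
{\em For all clouds,
\begin{align}
\av{\|\Phi\mu\|}_p&\le\tfrac14\|\mu\|+C[\mu],\label{DF}\\
\av{\|\Phi\mu\|_1}_2&\le C[\mu]^{1/2}\|\mu\|^{1/2},\label{smooth}\\
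\av{\|\Phi\mu\|}_j&\le C_j\|\mu\|.\label{bdd}
\end{align}
For small $h$, (\ref{DF}) also holds with $\mu\tilde P$ in place of $\Phi\mu$.}
\vspace{1mm}

The first of these is an inequality of Doeblin--Fortet type \cite{DF37}. Let $Y$ be the final, halved position of a tracer released at $x$. By (\ref{mom}), $\av{w(Y)}_j\le C_jw(x)$, and Minkowski's inequality gives (\ref{bdd}). Also by (\ref{mom}), the upper limit of $\av{w(Y)}_p/w(x)$ as $|x|\to\infty$ is at most $2^{-d-3}$. We may therefore fix $R$ such that $\av{w(Y)1_{|Y|>R}}_p\le w(x)/8$ for all $x$. The region $|y|>R$ then contributes at most $\|\mu\|/8$ to the left side of (\ref{DF}).

The contribution of $|y|\le R$ to the norm is never more than $C\|\mu\|$. By (\ref{L2}) its root mean square is at most $C[\mu]$. For $\tilde P$, move to the origin all the charge lying beyond $h^{-1/4}$, which changes $\mu$ by at most $2h\|\mu\|$ in the norm $\|\cdot\|_1$. Then (\ref{L2h}) bounds the root mean square by $C([\mu]+h^{1/2}\|\mu\|)$. In both cases the $\av{\cdot}_p$ norm of this contribution is at most
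\[
C\|\mu\|^{1-2/p}\left([\mu]+h^{1/2}\|\mu\|\right)^{2/p}\le\tfrac18\|\mu\|+C[\mu]
\]
for small $h$, by Young's inequality. This proves (\ref{DF}).

For any $\nu$ and $R\ge1$ we have $\|\nu\|_1\le CR^{1+d/2}\|\nu\|_{L^2}+R^{-1-d/2}\|\nu\|$. Optimizing in $R$ gives $\|\nu\|_1^2\le C\|\nu\|_{L^2}\|\nu\|$; if the optimal $R$ is below one, this is immediate from $\|\nu\|_1\le\|\nu\|$. Now (\ref{smooth}) follows from (\ref{L2}) and (\ref{bdd}).

Next we compare all clouds with the dipole. Put
\[
E_t(\mu)=\av{[\mu P_t]}_p,\qquad \sigma(t)=E_t(\mu_0).
\]
The seminorm $E_t$ is invariant under rigid motions. It is nondecreasing in $t$, because $[\mu P_t]^2$ is a martingale and $p\ge2$. By (b), (c) and Minkowski's inequality,
\begin{equation}
E_t(\mu^{(\lambda)})=\lambda^{\gamma/2}E_{t/\lambda^\gamma}(\mu),\qquad E_t(\mu*\psi)\le\|\psi\|_0E_t(\mu).\label{inv}
\end{equation}
A dipole of length $\lambda\ge1$ thus has $E_t\le\lambda^{\gamma/2}\sigma(t)$. A shorter one is a sum of two unit dipoles, so it has $E_t\le2\sigma(t)$. Hence
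\begin{equation}
E_t(\mu)\le2\sigma(t)\|\mu\|_{\gamma/2},\qquad \sigma(\lambda t)\le2\lambda^{1/2}\sigma(t)\quad(\lambda\ge1).\label{upper}
\end{equation}
There is a converse.

\vspace{1mm}
{\em For each $c_0>0$ there is $c'>0$ such that, for all $t\ge0$,}
\begin{equation}
[\mu]\ge c_0\|\mu\|\quad\Longrightarrow\quad E_t(\mu)\ge c'\sigma(t)\|\mu\|.\label{lower}
\end{equation}

The proof uses the local division argument of Wiener's Tauberian theorem \cite{W32}. Constants in it may depend on $c_0$. Take a Schwartz function $\chi$ with $\hat\chi=1$ for $|k|\le1$ and $\hat\chi=0$ for $|k|\ge2$. Set $\chi_\lambda(x)=\lambda^{-d}\chi(x/\lambda)$, and for large $R$ decompose
\[
\mu_0=\mu_0*\chi_R+g+\nu,\qquad \nu=\mu_0-\mu_0*\chi_{1/R}.
\]
The first term has $\|\cdot\|_{\gamma/2}$ norm at most $CR^{\gamma/2-1}$. The last has $\|\nu\|\le C$ and $[\nu]\le CR^{-\gamma/2}$. For $t\ge1$, (a), (\ref{upper}), (\ref{smooth}) and (\ref{bdd}) give
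\[
E_t(\nu)^p=\av{E_{t-1}(\nu P_1)^p}\le C\sigma(t)^p\av{\|\Phi\nu\|_1\|\Phi\nu\|^{p-1}}\le C\sigma(t)^pR^{-\gamma/4}.
\]
We can therefore fix $R$ so that $E_t(g)\ge\sigma(t)/2$ for all $t\ge1$. The function $\hat g$ is smooth and supported in an annulus.

Now let $\|\mu\|=1$ and $[\mu]\ge c_0$. Since $|\hat\mu(k)|\le\min(1,|k|)$, it follows from (\ref{energy}) that there is a wavevector $k_0$ with
\begin{equation}
c_1\le|k_0|\le1/c_1,\qquad|\hat\mu(k_0)|\ge c_1,\label{k0}
\end{equation}
where $c_1>0$ does not depend on $\mu$. Put $\psi=\exp(ik_0\cdot x)\chi_\lambda$ and $\psi'=\exp(ik_0\cdot x)\chi_{2\lambda}$, so that $\psi*\psi'=\psi'$. The remainder $\psi''=\mu*\psi-\hat\mu(k_0)\psi$ satisfies
\[
\|\psi''\|_0\le\int\|\chi_\lambda(\cdot-y)-\chi_\lambda\|_0\,|\mu|(dy)\le C/\lambda .
\]
Fix $\lambda\ge2/c_1$ so large that this is at most $c_1/2$. Then $\psi'$ has zero mass. The identity $\hat\mu(k_0)\psi'=\mu*\psi'-\psi''*\psi'$ and (\ref{inv}) give $E_t(\psi')\le CE_t(\mu)$.

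Moreover $\hat\psi'=1$ on the ball of center $k_0$ and radius $c_1|k_0|/(2\lambda)$. Cover the support of $\hat g$ by finitely many rotated and dilated copies of this ball, and split $g=\sum g_i$ by a smooth partition of unity. The cover and the partition do not depend on $k_0$. Each $g_i$ is unchanged by convolution with a rotated and dilated copy of $\psi'$, and the dilation factors are bounded above and below. By (\ref{inv}) and monotonicity in time,
\[
\sigma(t)/2\le E_t(g)\le CE_{Ct}(\psi')\le CE_{Ct}(\mu)\qquad(t\ge1).
\]
With (\ref{upper}) this proves (\ref{lower}) for $t\ge C$. For bounded $t$ it follows from $E_t(\mu)\ge[\mu]$.

These bounds fix the size of the signal up to constant factors.

\vspace{1mm}
{\em There is an exponent $\zeta_p$, with $\gamma\le\zeta_p\le p\gamma/2$, such that for $\rho=2^{-\zeta_p/p}$}
\begin{align}
\av{[\Phi^m\mu]}_p&\le C\rho^m\|\mu\|_1,\label{decay}\\
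S_p(r;1)&\asymp r^{\zeta_p}\qquad(r\le1),\label{power}\\
\av{V(\mu)^{1/2}}_p&\le C\int|x|^{\zeta_p/p}|\mu|(dx).\label{Vup}
\end{align}

By (a) and (b), $\Phi^m\mu$ has the law of $(\mu P_{t_m})^{(2^{-m})}$, where $t_m=\sum_{j<m}2^{j\gamma}$. Put
\[
e_m=\av{[\Phi^m\mu_0]}_p=2^{-m\gamma/2}\sigma(t_m).
\]
Then $e_{m+1}\ge2^{-\gamma/2}e_m\ge e_m/2$, so that iterating (\ref{DF}) gives $\av{\|\Phi^m\mu_0\|}_p\le Ce_m$. By (\ref{upper}) it follows that $e_{m+n}\le Ce_me_n$.

For small $c_0$, the event $[\Phi^m\mu_0]<c_0\|\Phi^m\mu_0\|$ contributes at most $(Cc_0e_m)^p\le e_m^p/2$ to $e_m^p$. Applying (\ref{lower}) on its complement gives $e_{m+n}\ge ce_me_n$. Fekete's lemma, applied to both inequalities, yields $e_m\asymp\rho^m$ for some $\rho\ge2^{-\gamma/2}$. This defines $\zeta_p\le p\gamma/2$, and (\ref{decay}) follows from (\ref{upper}).

We turn to $V$. Since $\beta>1$, (\ref{Q}) and (\ref{L2}) give $\av{V(\mu)}\le C\|\mu\|_0^2$. The norm $\|\mu P_t\|_0$ cannot increase. Ordering the times in $V^n$ and integrating out the latest one repeatedly, as in Kac's moment formula, gives
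\begin{equation}
\av{V(\mu)^n}\le n!\,(C\|\mu\|_0^2)^{n-1}\av{V(\mu)}.\label{kac}
\end{equation}

For $r\le1$ define $K$ and $\ell_m$ by
\begin{equation}
\ell_m=2^mr,\qquad \tfrac12<\ell_K\le1.\label{K}
\end{equation}
At time $r^\gamma t_K\le C$ the dipole $\mu_0^{(r)}$ has become $\nu^{(\ell_K)}$, with $\nu$ distributed as $\Phi^K\mu_0$. By (\ref{Q}) and the monotonicity of $E_t$, earlier times contribute at most $Ce_K^2$ to $\av{V}_{p/2}$. By (\ref{kac}), later times contribute at most $C\av{\|\nu\|}_p^2\le Ce_K^2$.

For the lower bound, condition on a value of $\nu$ with $[\nu]\ge c_0\|\nu\|$. By (\ref{k0}), the bound $|\nabla\hat\nu|\le\|\nu\|$ and the positivity of $\hat F$, we have $Q(\nu^{(\ell_K)})\ge c\|\nu\|^2$. By (\ref{mom}), in a further time $t\le1$ the cloud moves on average by at most $Ct^{\gamma/4}\|\nu\|$ in energy norm. By (\ref{Q}) the conditional mean of $V$ is therefore at least $c\|\nu\|^2$. Jensen's inequality gives $\av{V^{p/2}}\ge ce_K^p$, which proves (\ref{power}).

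Finally, (\ref{Q}), (\ref{cons}) and (\ref{L2}) give $\av{V(\mu_0^{(r)})}\le Cr^\gamma$. By (\ref{kac}), $S_p\le C\min(r^\gamma,1)$ for all $r$. Hence $\zeta_p\ge\gamma$, and the upper bound in (\ref{power}) holds for $r>1$ too. Decomposing $\mu$ into dipoles gives (\ref{Vup}).

\section{Numerical implementation of the method}
\label{sec:num}

A {\em walker} is a pair $\omega=(\mu,b)$, of size $\|\omega\|=\|\mu\|+|b|$. At octave $m$, $\mu$ is the cloud with lengths measured in units of $\ell_m$, and $\ell_m^{2\gamma}b^2$ is the part of $V$ accumulated so far. The exact evolution over one octave is
\begin{equation}
\Phi_m\omega=\left(\Phi\mu,\;2^{-\gamma}(b^2+I)^{1/2}\right),\qquad I=\int_0^1Q_{\ell_m}(\mu P_t)\,dt.\label{exact}
\end{equation}
Its numerical version $\hat\Phi_m$ acts on clouds with finitely many atoms and uses $N=\lceil h^{-3}\rceil$ tracers. A zero cloud is left equal to zero. Otherwise there are three steps.

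{\em Sampling.} Draw $x_1,\dots,x_N$ independently from the distribution $w|\mu|/\|\mu\|$. Give them the charges
\[
q_i=\frac{\|\mu\|\,{\rm sgn}\,\mu(\{x_i\})}{N\,w(x_i)}.
\]

{\em Advection.} Move the tracers by (\ref{euler}) for unit time, in $\lceil\eta^{-5}\rceil$ equal steps. As in Ref.~\cite{FMNV}, only the joint increments of $B$ at the tracers are needed, and a Cholesky factorization provides them in $O(N^3d^3)$ operations per step. Record
\[
\hat I=\int_0^1Q_{\ell_m}(\nu_{\underline t})\,dt,\qquad \nu_t=\sum_iq_i\,(\delta_{X_i(t)}-\delta_0),
\]
which is a finite sum. Then give each tracer the Gaussian kick of $\tilde P$ and halve its position. Call the results $Y_i$.

{\em Annihilation.} For $\tau\in[-1,1]^N$ put
\[
\mu_\tau=\sum_i\tau_i|q_i|\,(\delta_{Y_i}-\delta_0),
\]
and let $\tilde\mu$ be the cloud with $\tau_i={\rm sgn}\,q_i$. Consider the convex function
\begin{equation}
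J(\tau)=\|\mu_\tau\|+h^{-1}[\mu_\tau-\tilde\mu].\label{J}
\end{equation}
With $\Sigma=\sum_i|q_i|w(Y_i)$, find $\tau$ such that $J(\tau)\le\min J+h\Sigma$, and put $\mu'=\mu_\tau$. The new walker is
\[
\hat\Phi_m\omega=\left(\mu',\;2^{-\gamma}(b^2+\hat I)^{1/2}\right).
\]

For a convex function, $n$ projected subgradient steps reach the minimum to within the Lipschitz constant times the diameter of the domain, divided by $\sqrt n$ \cite{B15}. Here the Lipschitz constant is at most $3\Sigma/h$ and the diameter is $2\sqrt N$. Thus $O(Nh^{-4})$ steps of $O(N^2)$ operations suffice. Advection dominates, and one octave costs at most
\begin{equation}
Ch^{-9-40/(\xi\gamma)}\label{cost}
\end{equation}
operations. The law of $\hat\Phi_m\omega$ is homogeneous of degree one in $\omega$.

\vspace{1mm}
{\em When the exact and numerical steps use the same $B$, and $h$ is small,}
\begin{align}
\av{\,[\mu'-\Phi\mu]+|\hat I^{1/2}-I^{1/2}|\,}_2&\le Ch\|\mu\|,\label{S1}\\
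\av{\,\|\mu'\|+\hat I^{1/2}+I^{1/2}\,}_j&\le C_j\|\mu\|,\label{S2}\\
\av{\|\mu'\|}_p&\le\tfrac13\|\mu\|+C[\mu].\label{S3}
\end{align}

We may take $\|\mu\|=1$. By (\ref{mom}) and (\ref{Q}), all moments of $\Sigma$, $\hat I$ and $I$ are bounded. Comparing with $\tau_i={\rm sgn}\,q_i$ shows that the chosen $\tau$ has $J\le3\Sigma$. Thus
\[
\|\mu'\|\le3\Sigma,\qquad[\mu'-\tilde\mu]\le3h\Sigma,
\]
and (\ref{S2}) follows.

Given $B$, the clouds $\nu_t$ and $\tilde\mu$ are sums of $N$ independent terms, with means $\mu P^h_t$ and $\mu\tilde P$. Since the energy norm is a Hilbert norm, their root-mean-square fluctuations in it are $O(N^{-1/2})$. The kick displaces the mean cloud by $O(h)$ in energy norm. Replacing $t$ by $\underline t$ displaces it by $O(\eta^{5\gamma/4})=O(h)$ in root mean square. Together with (\ref{rate}) and (\ref{Q}), this proves (\ref{S1}).

To prove (\ref{S3}) we exhibit a good competitor in (\ref{J}), which the algorithm need not know. Let $\tau_i^*$ be the value at $Y_i$ of the density of $\mu\tilde P$ with respect to $|\mu|\tilde P$. This density lies in $[-1,1]$. Given $B$, the measure $\sum_i|q_i|\delta_{Y_i}$ has mean $|\mu|\tilde P$. Hence the three sums of independent terms
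\[
\sum_i|\tau_i^*q_i|\,w(Y_i),\qquad \sum_i\tau_i^*|q_i|,\qquad \mu_{\tau^*}-\tilde\mu
\]
have conditional means $\|\mu\tilde P\|$, $0$ and $0$. Their root-mean-square fluctuations are $O(N^{-1/2})$, the last being measured in energy norm. It follows that the positive part of $\|\mu'\|-\|\mu\tilde P\|$ has root mean square $O(h+N^{-1/2}/h)=O(h^{1/2})$. All its moments are bounded, so its $p$th moment tends to zero with $h$. Now (\ref{S3}) follows from (\ref{DF}) for $\tilde P$.

After $K$ octaves the cloud has reached the integral scale, and one last run estimates the rest of $V$. For a walker of unit size put $\Lambda=h^{-2/(3\gamma)}$. Sample and advect the cloud $\mu^{(\ell_K/\Lambda)}$ as above, with $Q_\Lambda$ in place of $Q_{\ell_m}$. From the resulting $\hat I$ form
\begin{equation}
\Psi(\omega)=\min\left\{h^{-1/(24p)},\,\left(\ell_K^{2\gamma}b^2+\Lambda^{2\gamma}\hat I\right)^{1/2}\right\}^p.\label{psi}
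\end{equation}
Extend $\Psi$ to other walkers by homogeneity of degree $p$.

The complete algorithm uses $M$ walkers $\omega_m^i$ of unit size and a common weight $\Pi_m$. Initially all the walkers equal $(\mu_0/\|\mu_0\|,0)$, and $\Pi_0=\|\mu_0\|^p$. For $m=0,\dots,K-1$, advance the walkers independently, each with its own velocity field, and set
\begin{equation}
\Pi_{m+1}=\Pi_m\,\frac1M\sum_i\|\hat\Phi_m\omega_m^i\|^p .
\end{equation}
Draw the next $M$ walkers independently from the advanced ones, with probabilities proportional to the terms of this sum, and rescale them to unit size. If the sum vanishes, return zero. Otherwise the output is
\begin{equation}
\hat S=\Gamma_p\,\Pi_K\,\frac1M\sum_i\Psi(\omega_K^i).
\end{equation}
The parameters are
\begin{equation}
h=c\,\epsilon^4/K^2,\qquad M=\lceil CK/\epsilon^2\rceil,\label{param}
\end{equation}
with $c$ small enough and $C$ large enough.

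\section{Results}
\label{sec:res}

We now prove (\ref{main1}) and (\ref{main2}), beginning with the bias. The exact contribution of a walker at octave $m$ is
\[
H_m(\omega)=\av{\left(\ell_m^{2\gamma}b^2+V(\mu^{(\ell_m)})\right)^{p/2}}.
\]
By (a) and (b), $H_m(\omega)=\av{H_{m+1}(\Phi_m\omega)}$, and $S_p=\Gamma_pH_0(\mu_0,0)$. The function $H_m^{1/p}$ is a seminorm. By (\ref{Vup}) and $\zeta_p/p\le\gamma/2$,
\begin{equation}
H_m(\omega)^{1/p}\le C\rho^{K-m}(\|\mu\|_1+|b|)\qquad(m\le K+1).\label{Hm}
\end{equation}
Numerical errors are small only in energy norm. The next statement shows that this is enough, because the following octave smooths them.

\vspace{1mm}
{\em Let $H^{1/p}$ be a seminorm bounded by $\|\mu\|_1+|b|$, and let $\bar H(\omega)=\av{H(\Phi_{m+1}\omega)}$. Then
\begin{equation}
\left|\av{\bar H(\hat\Phi_m\omega)}-\av{\bar H(\Phi_m\omega)}\right|\le Ch^{1/2}\|\omega\|^p.\label{bias}
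\end{equation}
The same holds for $\bar H(\omega)=[\mu]^p$.}
\vspace{1mm}

To see this, advance two walkers $\omega_1$ and $\omega_2$ exactly, with the same velocity. The two values of $H$ differ by at most
\[
p\left(\|\Phi_{m+1}\omega_1\|+\|\Phi_{m+1}\omega_2\|\right)^{p-1}\left(\|\Phi(\mu_1-\mu_2)\|_1+|b_1-b_2|+I_{12}^{1/2}\right).
\]
Here $I_{12}$ is the integral in (\ref{exact}) for $\mu_1-\mu_2$ at octave $m+1$. Its mean is at most $C[\mu_1-\mu_2]^2$, by (\ref{Q}) and (\ref{cons}). The Schwarz inequality, (\ref{smooth}), (\ref{bdd}) and (\ref{S2}) then give
\[
|\bar H(\omega_1)-\bar H(\omega_2)|\le C(\|\omega_1\|+\|\omega_2\|)^{p-1/2}\left([\mu_1-\mu_2]+|b_1-b_2|\right)^{1/2}.
\]
This bound is immediate for $\bar H=[\mu]^p$. Apply it to $\hat\Phi_m\omega$ and $\Phi_m\omega$, and use (\ref{S1}) and (\ref{S2}), to obtain (\ref{bias}).

The central point is that annihilation makes the charge of a numerical cloud decay as fast as the signal.

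\vspace{1mm}
{\em Suppose $Kh^{1/2}$ is small enough. Start a single walker from $\omega$ at any octave, and let $\omega_n=(\mu_n,b_n)$ be its state after $n\le K$ numerical octaves, without cloning and without going beyond octave $K$. Then}
\begin{equation}
\av{\|\omega_n\|}_p\le C\rho^n\|\omega\|.\label{stab}
\end{equation}

Take $\|\omega\|=1$ and put $U_n=\av{\|\mu_n\|}_p$. The cloud evolves independently of $b$. Replace its numerical steps by exact ones, one at a time, and use (\ref{bias}) with the bound (\ref{decay}) for the remaining exact steps. This gives
\begin{equation}
\av{[\mu_n]^p}\le C\rho^{pn}+Ch^{1/2}\sum_{j<n}\rho^{p(n-j)}U_j^p.\label{tele}
\end{equation}
Assume inductively that $U_j\le C_*\rho^j$ for $j\le n$. If $C_*^pKh^{1/2}\le1$, then (\ref{tele}) gives $\av{[\mu_j]}_p\le C\rho^j$ for $j\le n$, with $C$ independent of $C_*$. By (\ref{S3}),
\[
U_{j+1}\le\tfrac13U_j+C\rho^j\qquad(j\le n).
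\]
Since $\rho>1/2$, it follows that $U_{n+1}\le C'\rho^{n+1}$, with $C'\ge1$ independent of $C_*$. The choice $C_*=C'$ closes the induction. Finally (\ref{S2}) gives $\av{b_{n+1}}_p\le2^{-\gamma}\av{b_n}_p+CU_n$, and $2^{-\gamma}<\rho$. This proves (\ref{stab}).

Consider next the last run, for a walker of unit size. By (b), $V(\mu^{(\ell_K)})$ has the law of
\[
\Lambda^{2\gamma}\int_0^\infty Q_\Lambda(\mu^{(\ell_K/\Lambda)}P_t)\,dt .
\]
By (\ref{L2}), the part with $t>1$ has mean at most $C\Lambda^{-\gamma\beta}\le Ch^{2/3}$. By (\ref{S1}), the square root of the part with $t<1$ is computed with root-mean-square error at most $C\Lambda^\gamma h=Ch^{1/3}$. The square root in (\ref{psi}) therefore differs from its exact value by $O(h^{1/3})$ in root mean square. After truncation at $h^{-1/(24p)}$, its moments of orders $p$ and $2p$ are in error by $O(h^{1/3-1/12})$. By (\ref{kac}), truncating the exact value changes these moments by less than any power of $h$. Hence, for all walkers,
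\begin{equation}
|\av{\Psi(\omega)}-H_K(\omega)|\le Ch^{1/4}\|\omega\|^p,\qquad \av{\Psi(\omega)^2}\le C\|\omega\|^{2p}.\label{last}
\end{equation}

Let $\omega_K$ be the final state of an uncloned walker started from $(\mu_0,0)$. Sum (\ref{bias}) over the octaves with $\bar H=H_{m+1}$, and use (\ref{Hm}), (\ref{stab}) and (\ref{last}). We obtain
\begin{equation}
\left|\Gamma_p\av{\Psi(\omega_K)}-S_p\right|\le C\rho^{pK}\left(Kh^{1/2}+h^{1/4}\right).\label{totbias}
\end{equation}

It remains to bound the statistical error. Fix $n\le K$, and let $G$ be homogeneous of degree $p$ with $0\le G(\omega)\le\|\omega\|^p$. Let $G_m(\omega)$ be the mean of $G$ at octave $n$ for an uncloned walker which equals $\omega$ at octave $m$. By (\ref{stab}), $G_m(\omega)\le C\rho^{p(n-m)}\|\omega\|^p$. By homogeneity and the rule for redrawing,
\[
\Pi_m\,\frac1M\sum_iG_m(\omega_m^i),\qquad m=0,\dots,n,
\]
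is a martingale. Each increment is the sum of two centered terms, one from advancing the walkers and one from redrawing them. Each term is an average of $M$ conditionally independent variables. By (\ref{S2}) its mean square is at most $CM^{-1}\rho^{2p(n-m)}\av{\Pi_m^2}$.

Take first $G=\|\omega\|^p$, for which the martingale ends at $\Pi_n$. The numbers $\pi_n=\rho^{-2pn}\av{\Pi_n^2}$ then satisfy
\[
\pi_n\le C+\frac CM\sum_{m<n}\pi_m ,
\]
so they are bounded when $M\ge K$. Take next $n=K$ and $G$ proportional to $\av{\Psi}$. By (\ref{last}), the last run adds a variance of at most $CM^{-1}\av{\Pi_K^2}$. Therefore
\begin{equation}
\av{\hat S}=\Gamma_p\av{\Psi(\omega_K)},\qquad {\rm Var}\,\hat S\le C\rho^{2pK}K/M.\label{var}
\end{equation}

By (\ref{power}), $S_p\asymp\rho^{pK}$. With the choice (\ref{param}), the bounds (\ref{totbias}) and (\ref{var}) give (\ref{main1}). There are $(K+1)M\le C(K/\epsilon^2)^2$ runs, each of cost (\ref{cost}), with $1/h=C(K/\epsilon^2)^2$. Since $K\le\log_2(L/r)$, this gives (\ref{main2}) and completes the proof.

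The exponents themselves are obtained as a by-product. Take $r=2^{-K}$, $L=1$ and $\epsilon=1/4$. By (\ref{power}) and Chebyshev's inequality, with probability at least $3/4$,
\begin{equation}
\left|\zeta_p+K^{-1}\log_2\hat S\right|\le C/K .
\end{equation}
The anomaly $p\gamma/2-\zeta_p$ is thus computed to within $\epsilon'$ in at most $C\epsilon'^{-A}$ operations.

We finally compare with the estimator of Ref.~\cite{FMNV}. We grant it exact trajectories at zero diffusivity and for all times, at no cost. For $p=2n$, one realization is a linear combination of $n+1$ terms, one for each way of distributing $2n$ tracers between the two points. Each term is a sum, over pairings of the tracers, of products of the integrals $T_{ij}=\int_0^\infty F(X_i-X_j)\,dt$.

\vspace{1mm}
{\em Suppose in addition that $F\ge0$, and that the $n+1$ configurations are sampled independently. To satisfy (\ref{main1}) for $p=2n$, that estimator needs at least
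\begin{equation}
c\,\epsilon^{-2}(L/r)^{2\zeta_{2n}}\ge c\,\epsilon^{-2}(L/r)^{2(2-\xi)}\label{old}
\end{equation}
realizations.}
\vspace{1mm}

Indeed, the variance of one realization is at least that of the term $T$ in which all tracers start together. The law of $T$ does not depend on $r$, so it suffices to show that $T$ is not constant. In the limit $h\to0$, (\ref{pair2}) is the Laplace transform of a squared Bessel process of dimension $2\beta$, up to a constant change of time. The process $|X_1-X_2|^\gamma$ therefore has positive probability of staying below any positive level for any finite time. Hence $T_{12}$ is unbounded. Disjoint pairs are independent given the velocity, so Jensen's inequality gives
\[
{\rm Prob}(T>y^n)\ge{\rm Prob}(T_{12}>y)^n>0\qquad\hbox{for all }y>0.
\]
Thus $T$ is unbounded and its variance is positive. Dividing by $S_{2n}^2\asymp r^{2\zeta_{2n}}$ gives (\ref{old}).

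\section{Concluding remarks}
\label{sec:concl}

As a function of the number of octaves in the inertial range, the cost of a structure function has been reduced from exponential, in (\ref{old}), to polynomial, in (\ref{main2}). The new estimator is never negative, and the order $p$ enters it only through the cloning weights and the last run. No spatial grid is used, and the degree $A$ does not grow with the dimension. The slow escape of pairs in two dimensions at small $\xi$, which required very large thresholds in Ref.~\cite{FMNV}, is less harmful for a cloud of zero mass. By (\ref{L2}), the mean of the part of $V$ beyond time $t$ decays at least as $1/t$ for every $\xi$.

The gain established here is asymptotic. The degree $A$ comes from crude estimates and is far too large for (\ref{param}) to serve as a practical prescription. The constants have not been tracked, and they may grow quickly with $p$ and $d$, and as $\xi$ approaches $0$ or $2$. Condition (\ref{F}) excludes the step function used in Ref.~\cite{FMNV}, which is not a covariance. Whether annihilation and cloning are advantageous at the scale ratios of present simulations can be decided only by running them.

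\end{document}
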